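\documentclass[a4paper,12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\theoremstyle{change}
\theorembodyfont{\itshape}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Fundamental groups of hypersurfaces\\
with minimal total absolute curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Chern and Lashof (\cite{CL}) defined the total absolute curvature $\tau$ of
an immersion of a closed connected manifold $M$ into a Euclidean space.
Suitably normalized, it is the mean number of critical points of the linear
height functions. Hence
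\[ \tau\geq\gamma(M)\geq b(M;F), \]
where $\gamma(M)$ is the least number of critical points of a Morse function
on~$M$ and $b(M;F)$ is the sum of the Betti numbers over a field~$F$. One says
that the immersion has \emph{minimal total absolute curvature} if
$\tau=\gamma(M)$, and that it is \emph{$F$-tight} if $\tau=b(M;F)$.

The basic problem of the subject, going back to these papers and to Kuiper
(see~\cite{Kuiper,CR,BK}), is to decide which manifolds have such immersions.
There are obstructions which Morse theory does not see. An immersion with
$\tau=2$ is a convex hypersurface (\cite{CL}), so that an exotic sphere with
$\gamma=2$ has no immersion of minimal total absolute curvature.
Thorbergsson (\cite{Th}) found strong restrictions on highly connected
manifolds with a tight immersion. The classical smooth examples are the tight
surfaces, the real flag manifolds, whose tightness comes from the work of Bott
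and Samelson (\cite{BS}), and the isoparametric submanifolds. Further examples
are derived from these by taking products and tubes and, following Kuiper and
Hebda (\cite{Hebda}), by attaching straight handles. The fundamental groups
which arise in this way are very special. More examples are available among
polyhedra (\cite{Kuehnel}), but a tight polyhedron need not have a tight
smoothing.

We solve here the part of the existence problem which concerns the fundamental
group. Write $\rk\Gamma$ for the least number of generators of a
group~$\Gamma$. Our main result, Theorem~\ref{thm:main}, says that
\emph{for every $n\geq4$, every finitely presented group $\Gamma$ is the
fundamental group of a closed embedded $C^\infty$-hypersurface of $\R^{n+1}$
with minimal total absolute curvature, and this hypersurface is $F$-tight
exactly when}
\begin{equation}\label{eqn:rank}
\dim H_1(\Gamma;F)=\rk\Gamma.
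\end{equation}
Condition~(\ref{eqn:rank}) holds for the fundamental group of any manifold
with an $F$-perfect Morse function. It therefore characterizes the fundamental
groups of $F$-tight submanifolds among finitely presented groups. For
instance, every finite $p$-group and every finitely generated nilpotent group
occurs for a suitable field, and there are tight hypersurfaces of $\R^5$ whose
fundamental group has unsolvable word problem. The bound $n\geq4$ is optimal,
since $\Z^4$ is not the fundamental group of a closed manifold of smaller
dimension. In the appendix we identify the four-dimensional examples up to
connected sums with $S^2\times S^2$.

The hypersurface will bound a domain with one $1$-handle for each generator
of~$\Gamma$. It is easy to place such a domain so that one height function has
no superfluous critical points. The difficulty is to do this for all
directions at once, because a handle which follows a long relator has to bend.
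We keep the handles for the relators flat and change the domain around them
instead. The generators are the meridians of disjoint surfaces in $\R^4$, and
the genus of these surfaces is raised until each relator is represented by the
boundary of a plane rectangle. This creates only critical points of
index two, and these do no harm, as we explain in Section~\ref{sec:morse}.
The construction is carried out in Section~\ref{sec:construction} within a
class of polyhedra which can be smoothed without changing the number of
critical points. That class is the subject of Section~\ref{sec:smoothing}.

\section{The method of Morse}\label{sec:morse}

By a \emph{smooth domain} we mean a compact $C^\infty$-submanifold with
boundary $\Omega\subset\R^{n+1}$ of codimension zero. For a unit vector $v$
put $h_v(x)=\langle v,x\rangle$. A critical point of $h_v|_{\partial\Omega}$
is called \emph{lower} if the inner unit normal at that point is~$v$. Its
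index is always the one for $h_v|_{\partial\Omega}$. The other critical
points of $h_v|_{\partial\Omega}$ are the lower critical points of $h_{-v}$.
The following fact is standard in the Morse theory of manifolds with boundary.

\begin{lem}\label{lem:handles}
If the lower critical points of $h_v$ are nondegenerate, then $\Omega$ has a
handle decomposition with one $\lambda$-handle for each lower critical point
of index~$\lambda$, and no other handles.
\end{lem}

\Pf Let $d$ be the distance to $\partial\Omega$ and let $\epsilon>0$ be small.
Choose a smooth function $\varphi$ on $(0,\infty)$ which vanishes on
$[\epsilon,\infty)$, satisfies $\varphi''>0$ on $(0,\epsilon)$ and tends to
infinity at~$0$. Then $f=h_v+\varphi\circ d$ is proper and bounded below on the
interior of~$\Omega$, and its high sublevel sets are diffeomorphic to~$\Omega$.
Its gradient $v+\varphi'(d)\nabla d$ vanishes precisely at the points $p+d_0v$,
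where $p$ is a lower critical point and $\varphi'(d_0)=-1$. If
$\kappa_1,\ldots,\kappa_n$ are the eigenvalues of the Hessian of
$h_v|_{\partial\Omega}$ at~$p$, the Hessian of $f$ at $p+d_0v$ has the
eigenvalues $\varphi''(d_0)$ and $\kappa_i/(1-d_0\kappa_i)$. So the two
indices agree. \EPf

The next proposition shows that we need no control over the number of lower
critical points of index two.

\begin{prop}\label{prop:criterion}
Let $n\geq4$ and let $\Omega\subset\R^{n+1}$ be a connected smooth domain with
fundamental group~$\Gamma$. Suppose that for almost every~$v$ the function
$h_v$ has exactly one lower critical point of index~$0$, exactly $k=\rk\Gamma$
of index~$1$, and none of index greater than~$2$. Then $M=\partial\Omega$ is
connected, $\pi_1(M)\cong\Gamma$, and for every field~$F$
\[ \tau(M)=\gamma(M)=b(M;F)+4\bigl(k-\dim H_1(\Gamma;F)\bigr). \]
\end{prop}

\Pf We turn the decomposition of Lemma~\ref{lem:handles} upside down and see
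that $\Omega$ is obtained from a collar of $M$ by attaching handles of index at
least $n-1\geq3$. Hence $M$ is connected and $\pi_1(M)\to\pi_1(\Omega)$ is an
isomorphism.

The number of lower critical points of index two is $l=\chi(\Omega)-1+k$,
which does not depend on~$v$. Counting for $v$ and for $-v$, we get
$\tau(M)=2(1+k+l)$. Put $\beta=\dim H_1(\Gamma;F)$. The Betti numbers of
$\Omega$ in degrees $0$, $1$, $2$ are $1$, $\beta$, $l-k+\beta$, and the others
vanish. Alexander duality and the Mayer--Vietoris sequence give
$b(M;F)=2b(\Omega;F)$. Therefore
\[ \tau(M)=b(M;F)+4(k-\beta). \]

Consider now any Morse function on~$M$. Let $\mu_j$ be the number of its
critical points of index~$j$, and let $r_j$ be the rank over $F$ of the
differential from degree $j$ to degree $j-1$ in its Morse complex. Then
$\mu_j=b_j(M;F)+r_j+r_{j+1}$, so that
\[ \sum_j\mu_j=b(M;F)+2\sum_jr_j. \]
Since $M$ is connected and orientable, $b_0=b_n=1$ and $b_1=b_{n-1}=\beta$.
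It follows that
\[ r_2=\mu_1-\mu_0+1-\beta,\qquad r_{n-1}=\mu_{n-1}-\mu_n+1-\beta. \]
The $1$-skeleton of the cell complex defined by the function has a free
fundamental group of rank $\mu_1-\mu_0+1$, which maps onto~$\Gamma$. Thus
$r_2\geq k-\beta$. The negative of the function gives $r_{n-1}\geq k-\beta$ in
the same way. As $n-1\neq2$, we conclude that $\sum_j\mu_j\geq\tau(M)$. Hence
$\gamma(M)=\tau(M)$. \EPf

\section{The smoothing principle}\label{sec:smoothing}

We work with polyhedra in $\R^m$ which are given near each point by unions and
intersections of coordinate half-spaces, each coordinate being used at most
once. The combinatorics of such polyhedra was studied by Richter
(\cite{Richter}) under the name of generic orthotopes. For the tight smoothing
of polyhedral surfaces, see K\"uhnel and Pinkall (\cite{KP}).

An \emph{expression} $e$ is a finite rooted binary tree whose leaves are
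labelled by functions of the form $\pm(x_i-c)$ and whose inner nodes are
labelled by $\max$ or $\min$. The two children of a node are not ordered. Each
node defines a function on~$\R^m$, and we denote the function at the root
by~$e$ as well. Suppose that $e(x)=0$. A node is \emph{active} at $x$ if it
vanishes at $x$ and so do all its ancestors. An active inner node has at least
one active child. By deleting the inactive nodes and suppressing the nodes
which are left with a single child, we obtain the \emph{reduced
expression}~$e|_x$. As functions, $e$ and $e|_x$ agree near~$x$.

A closed set $W\subset\R^m$ is called \emph{admissible} if it is equipped with
an expression $e_x$ for every $x\in\partial W$ such that:
\begin{enumerate}
\item[(i)] the leaves of $e_x$ vanish at $x$ and involve pairwise distinct
coordinates;
\item[(ii)] near $x$ we have $W=\{e_x\leq0\}$, and $e_y=e_x|_y$ for all
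$y\in\partial W$ near~$x$.
\end{enumerate}
By~(i) there is a vector $\xi_x$ in whose direction all leaves of $e_x$ have
derivative one. Then $e_x(y+t\xi_x)=e_x(y)+t$, so that $\partial W=\{e_x=0\}$
near~$x$. We call $x$ a \emph{vertex} if $e_x$ has $m$ leaves, and hence $m-1$
inner nodes. The \emph{index} of a vertex is the number of inner nodes labelled
$\min$. Its \emph{orthant} is the open cone spanned by the gradients of the
leaves. Vertices are isolated.

The following rules are immediate from the definitions.
\begin{enumerate}
\item[(a)] If no two leaves of an expression $e$ vanish on the same
hyperplane, then $\{e\leq0\}$ is admissible, with $e_x=e|_x$.
\item[(b)] If $W$ is admissible, so is $\R^m\setminus\Int W$. One changes the
signs of the leaves and exchanges $\max$ and $\min$. A vertex of index
$\lambda$ becomes a vertex of index $m-1-\lambda$.
\item[(c)] A disjoint union of two admissible sets is admissible. So is an
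intersection, provided that at common boundary points the two expressions
involve disjoint sets of coordinates; there one takes their maximum. In
particular, products are admissible. The vertices of a product are the pairs
of vertices, and the indices add.
\item[(d)] Every leaf of $e_x$ defines a facet of $W$ at~$x$. So if $W$ depends
on at most two coordinates near~$x$, then $e_x$ has at most two leaves and is
determined by the germ of~$W$. Admissible sets can therefore be pasted
together along an open set on which they coincide and depend on two
coordinates only.
\end{enumerate}

\begin{prop}\label{prop:smoothing}
For every compact admissible set $W\subset\R^m$ there is a smooth domain
$\tilde W$, homeomorphic to~$W$, with the following property. If no coordinate
of the unit vector $v$ is zero, then the lower critical points of $h_v$ on
$\partial\tilde W$ are nondegenerate, and they are in an index preserving
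bijection with the vertices of $W$ whose orthant contains~$-v$.
\end{prop}

\Pf Fix a smooth even function $\rho_1$ with $\rho_1(t)=|t|$ for $|t|\geq1$ and
$\rho_1''>0$ on $(-1,1)$. For $\delta>0$ put
$\rho(t)=\delta\rho_1(t/\delta)$. Given an expression~$e$, let $e^\delta$ be
the smooth function which results when $\max(a,b)$ and $\min(a,b)$ are replaced
at all nodes by the usual regularizations
\[ \tfrac12\bigl(a+b+\rho(a-b)\bigr)\quad\mbox{and}\quad
   \tfrac12\bigl(a+b-\rho(a-b)\bigr), \]
and put $e^0=e$. Then $e^\delta\to e$ uniformly as $\delta\to0$.

The regularizations differ from $\max$ and $\min$ only where $|a-b|<\delta$.
So if $e(y)=0$, then $e^\delta=(e|_y)^\delta$ on a fixed neighborhood of $y$
for all small~$\delta$. By~(ii), the germs at $(x,0)$ of the functions
$(z,\delta)\mapsto e_x^\delta(z)$ thus fit together along the compact set
$\partial W\times\{0\}$. We obtain a neighborhood $U$ of $\partial W$, functions
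$u_\delta$ on $U$ for $0\leq\delta\leq\delta_0$, and a finite cover of $U$ by
open sets $U_x\ni x$ on which $u_\delta=e_x^\delta$ and $W=\{u_0\leq0\}$. We
include all vertices among the points~$x$.

We have $e_x^\delta(z+t\xi_x)=e_x^\delta(z)+t$. Combining the vectors $\xi_x$
by a partition of unity, we get a vector field along whose flow every
$u_\delta$ with $\delta>0$ grows with unit speed. By passing to the limit, the
same is true for~$u_0$. The flow therefore identifies
$\partial W\times(-\epsilon,\epsilon)$ with a neighborhood of $\partial W$ in
which $W=\{t\leq0\}$ and $u_\delta(x,t)=u_\delta(x,0)+t$. For small $\delta$ we
define $\tilde W$ to be $\{u_\delta\leq0\}$ in this neighborhood and $W$
outside of it. This is a smooth domain homeomorphic to~$W$.

It remains to find the lower critical points in each~$U_x$. These are the zeros
of $e_x^\delta$ at which $\nabla e_x^\delta$ is a positive multiple of~$-v$.
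There are none if $x$ is not a vertex, since $e_x^\delta$ is then independent
of one of the coordinates. Let $x$ be a vertex. For an inner node $\nu$ let
$d_\nu=a-b$ be the difference of the regularized functions at its children.
The value at $\nu$ and the number $d_\nu$ determine $a$ and $b$, and they do so
smoothly. Descending from the root to the leaves, we see that $e_x^\delta$ and
the $m-1$ functions $d_\nu$ form a global system of coordinates on~$\R^m$.

The partial derivatives of the value at $\nu$ with respect to $a$ and $b$ are
the two numbers $\frac12(1\pm\rho'(d_\nu))$. We regard them as weights on the
edges from $\nu$ to its children. They are nonnegative and their sum is one.
For any node $\nu$ let $p_\nu$ be the product of the weights on the path from
the root to~$\nu$. The chain rule gives
\begin{eqnarray}
\nabla e_x^\delta&=&\sum_{\ell\ {\rm leaf}}p_\ell\,\nabla\ell,
\qquad\sum_{\ell\ {\rm leaf}}p_\ell=1,\label{eqn:grad}\\
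\mathrm{Hess}\,e_x^\delta&=&\frac12\sum_{\nu\ {\rm inner}}
\pm\,p_\nu\,\rho''(d_\nu)\,\nabla d_\nu\otimes\nabla d_\nu,\label{eqn:hess}
\end{eqnarray}
where the sign is negative exactly at the nodes labelled $\min$.

By~(\ref{eqn:grad}) there is no lower critical point in $U_x$ unless $-v$ lies
in the orthant of~$x$. If it does, the condition on the gradient prescribes
positive values for all~$p_\ell$. This amounts to prescribing each weight in
$(0,1)$, and hence each $d_\nu$ in $(-\delta,\delta)$. Together with
$e_x^\delta=0$ this determines exactly one point. Its distance from $x$ is
$O(\delta)$, uniformly in~$v$. For small $\delta$ it therefore lies in
$U_x\cap\partial\tilde W$, and different vertices give different points.

At this point the Hessian of $h_v|_{\partial\tilde W}$ is a positive multiple
of the restriction of~(\ref{eqn:hess}) to the tangent space. The $d_\nu$ are
local coordinates on $\partial\tilde W$ and all $p_\nu\rho''(d_\nu)$ are
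positive. So the Hessian is nondegenerate, and its index is the number of nodes
labelled $\min$. \EPf

Let us say that a compact admissible set is \emph{of type $k$} if each open
orthant belongs to exactly one vertex of index~$0$ and to exactly $k$ vertices
of index~$1$, and if all other vertices have index~$2$. By
Proposition~\ref{prop:smoothing} and Lemma~\ref{lem:handles}, a set of type $k$
is connected and its fundamental group is generated by $k$ elements. By
rule~(c), the product of a set of type $k$ with a cube is again of type~$k$.

\section{The construction of the domains}\label{sec:construction}

Fix a finite presentation of a group $\Gamma$ with generators
$a_1,\ldots,a_k$, where $k\geq1$. We will construct a set of type $k$ in $\R^4$
with fundamental group~$\Gamma$. By inserting $a_1a_1^{-1}$ where necessary, we
may assume that there is at least one relator and that every relator has at
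least two letters. Writing the relators one after the other, we get a sequence
of letters
\[ w_1,\ldots,w_g\in\{a_1^{\pm1},\ldots,a_k^{\pm1}\}. \]

We write expressions in set notation, with $\cap$ for $\max$ and $\cup$ for
$\min$. A condition such as $|x_1|\leq c$ or $|x_1|\geq c$ stands for an
intersection or a union of two half-spaces. Repeated intersections and repeated
unions may be bracketed in any way. By rule~(b), a vertex of an admissible set
in $\R^4$ whose expression contains exactly one union has index $2$ for the
complement. With two unions it has index~$1$ for the complement.

\bigskip
\textsc{The tori}
\bigskip

For $i=1,\ldots,k$ put $\epsilon_i=i/(10k)$ and $c_i=3+\epsilon_i$. Let $C$ be
the boundary of the rectangle $[-3,3]\times[0,g+1]$ in the $(x_1,x_3)$-plane,
and let $C_i$ be the boundary of the square $[-c_i,c_i]^2$ in the
$(x_2,x_4)$-plane. We begin with the $k$ disjoint tori
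\[ K_0=\bigcup_i\,C\times C_i \]
in the interior of the box $B=[-4,4]^2\times[-1,g+2]\times[-4,4]$.

Denote by $K^\theta$ the closed $\theta$-neighborhood of a set $K$ in the
maximum norm. Only finitely many polyhedra $K$ will occur. They do not depend
on~$\theta$, and we take $\theta>0$ small enough for all of them. Put
\[ Y_i=\{3\leq|x_1|\leq3+\theta,\ \ c_i\leq|x_2|\leq c_i+\theta,\ \
   c_i\leq|x_4|\leq c_i+\theta\} \]
and $Y=\bigcup_iY_i$. This is a union of thin bars parallel to the $x_3$-axis,
which pass through the outer corners of~$K_0^\theta$. Their purpose is to
remove the vertices of index~$3$ from the complement. We set
\[ W(K)=B\setminus\Int(K^\theta\cup Y). \]

\begin{lem}\label{lem:tori}
The set $W(K_0)$ is of type~$k$.
\end{lem}

\Pf Put $h=(g+1)/2$ and $z=x_3-h$. The sets
$X_i=(C\times C_i)^\theta\cup Y_i$ are pairwise disjoint, and
$X_i=O\cap I\cap O'\cap I'$, where
\begin{eqnarray*}
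O&=&\{|x_1|\leq3+\theta\}\cap\bigl(\{|z|\leq h+\theta\}\cup E\bigr),\\
E&=&\{|x_1|\geq3\}\cap\{|x_2|\geq c_i\}\cap\{|x_4|\geq c_i\},\\
I&=&\{|x_1|\geq3-\theta\}\cup\{|z|\geq h-\theta\},\\
O'&=&\{|x_2|\leq c_i+\theta\}\cap\{|x_4|\leq c_i+\theta\},\\
I'&=&\{|x_2|\geq c_i-\theta\}\cup\{|x_4|\geq c_i-\theta\}.
\end{eqnarray*}
So $X_i$ is admissible by rule~(a). Let $x$ be one of its vertices.

Suppose that a leaf of $E$ is active at~$x$. Then $x\in E$, so that the
expressions $I$ and $I'$ are negative at~$x$. The active leaf in $z$ must come
from $|z|\leq h+\theta$, and the reduced expression contains exactly one union.

Suppose that no leaf of $E$ is active. Then the active leaves in $x_1$ and $z$
belong both to $O$ or both to~$I$, and those in $x_2$ and $x_4$ belong both to
$O'$ or both to~$I'$. The combination $O,O'$ does not occur, since $E$ would be
negative at $x$ and the leaf in $z$ would be inactive. The combinations $O,I'$
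and $I,O'$ give exactly one union. The combination $I,I'$ gives two unions. It
occurs at the sixteen points
\[ |x_1|=3-\theta,\qquad|z|=h-\theta,\qquad|x_2|=|x_4|=c_i-\theta, \]
which have sixteen different orthants.

Hence $\R^4\setminus\Int\bigcup_iX_i$ has $k$ vertices of index $1$ for each
orthant, and its other vertices have index~$2$. The $X_i$ meet $\partial B$
only where the bars cross the interiors of the facets $x_3=-1$ and $x_3=g+2$,
so rule~(c) applies to the intersection with~$B$. At a corner of such a
crossing, $W(K_0)$ is the intersection of a half-space with a union of three
half-spaces. This is a vertex of index~$2$. The only other new vertices are the
sixteen corners of~$B$, which have index~$0$. \EPf

\bigskip
\textsc{The surgery}
\bigskip

All further steps are instances of one operation on a two-dimensional
polyhedron~$K$. Name the four coordinates $y_1,y_2,s,t$ in some order. Let $Q$
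be a rectangle in the $y$-plane with sides parallel to the axes, let
$s_1<\cdots<s_q$ with $q\geq2$, and consider the three-dimensional box
\[ P=Q\times[s_1,s_q]\times\{t_0\}. \]
Assume that $P\subset\Int B\cap\{|x_2|\leq2\}$, so that $P$ stays away
from~$Y$. Assume also that in a neighborhood of $P$ the polyhedron $K$
coincides with the union of the $q$ parallel planes $\{s=s_j,\ t=t_0\}$. We say
that
\[ K'=(K\setminus P)\cup\bigl(\partial Q\times[s_1,s_q]\times\{t_0\}\bigr) \]
arises from $K$ by \emph{surgery along~$P$}. In words, we cut a rectangular
hole in each of the $q$ sheets and join all the rims by one straight tube. For
$q=2$ this is the classical way of adding a handle to a tight surface,
see~\cite{BK}.

\begin{lem}\label{lem:surgery}
If $W(K)$ is of type~$k$, then so is $W(K')$.
\end{lem}

\Pf We may assume that $t_0=0$. Let $Q^+$ and $Q^-$ be the rectangles obtained
by moving the sides of $Q$ outwards and inwards by~$\theta$, and put
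$A=\bigcup_j\{|s-s_j|\leq\theta\}$. In the box $P^{2\theta}$ the set $K^\theta$
is $\{|t|\leq\theta\}\cap A$, so it has no vertices there. In the same box,
$(K')^\theta$ is
\[ \{|t|\leq\theta\}\cap\{y\notin\Int Q^-\}\cap
   \Bigl(A\cup\bigl(\{y\in Q^+\}\cap\{s_1\leq s\leq s_q\}\bigr)\Bigr). \]
The two sets coincide outside $P^\theta$, and in
$P^{2\theta}\setminus P^\theta$ they depend on $s$ and $t$ only. Thus $W(K')$
is admissible by rules (a), (b) and~(d).

At a new vertex, $y$ is a corner of $Q^-$ or of~$Q^+$. Let us denote each
active half-space by its coordinate. In the first case the reduced expression
is $t\cap(y_1\cup y_2)\cap s$. In the second case it is
$t\cap(s\cup(y_1\cap y_2))$; here the leaf in $s$ comes from~$A$, because $A$
is negative for $s=s_1$ and for $s=s_q$. Both expressions contain exactly one
union. So all new vertices of $W(K')$ have index~$2$. \EPf

\bigskip
\textsc{The generators}
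\bigskip

For $i=1,\ldots,k$ and $j=1,\ldots,g$ consider the rectangle
\[ Q_{ij}=\{|x_2|\leq2-\epsilon_i,\ \
   |x_3-j|\leq\tfrac3{10}-\epsilon_i\} \]
in the $(x_2,x_3)$-plane. In the $(x_2,x_3,x_4)$-space define
\[ S_i=\{|x_2|\leq c_i,\ \ |x_4|\leq c_i,\ \
   (x_2,x_3)\notin\textstyle\bigcup_j\Int Q_{ij}\}. \]
This is an infinite square prism through which $g$ holes have been drilled in
the $x_4$-direction. As $i$ grows the prism gets larger and the holes get
smaller, so that $S_i\subset\Int S_{i+1}$. The compact surfaces
\[ N_i'=\partial S_i\cap\{0\leq x_3\leq g+1\} \]
are therefore pairwise disjoint.

For $i=1,\ldots,k$ in this order, for all~$j$ and for both signs, perform
surgery along the box
\[ \{x_1=\pm3,\ \ (x_2,x_3)\in Q_{ij},\ \ |x_4|\leq c_i\}, \]
with $s=x_4$, $t=x_1$ and $q=2$. This is allowed: the box meets the $i$th torus
in two opposite faces, it does not reach the tori with larger indices, and it
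passes through the wider holes already made in those with smaller indices.
These surgeries turn $K_0$ into
\[ K_1=\bigcup_i\partial\bigl([-3,3]\times N_i'\bigr), \]
where the first factor refers to~$x_1$.

Call the faces of $N_i'$ in the planes $x_3=j\pm(\frac3{10}-\epsilon_i)$
\emph{walls of the $j$th group}. Each group consists of $2k$ walls. Consider a
line $\{x_2=0,\ x_4=c\}$ with $|c|<3$, oriented by increasing~$x_3$. On passing
the $j$th group it leaves $S_1,\ldots,S_k$ and then enters $S_k,\ldots,S_1$. We
label the walls of the group, in the order in which they are met, by
\begin{equation}\label{eqn:word}
a_1,\ldots,a_k,a_k^{-1},\ldots,a_1^{-1}.
\end{equation}
Every letter occurs once, and the product of the sequence is trivial.

In the $j$th group we leave the wall labelled $w_j$ intact. From each of the
other $2k-1$ walls we remove the \emph{window} $\{|x_2|<1,\ |x_4|<1\}$. Let
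$N_i$ be what remains of $N_i'$ when this has been done for all~$j$, and put
\[ V_i=[-3,3]\times N_i,\qquad K_2=\bigcup_i\partial V_i. \]
The polyhedron $K_2$ arises from $K_1$ by one surgery for each window. If the
window lies at the level $x_3=c$, the box is
$\{|x_1|\leq3,\ |x_2|\leq1,\ x_3=c,\ |x_4|\leq1\}$, with $s=x_1$, $t=x_3$ and
$q=2$. By Lemmas~\ref{lem:tori} and~\ref{lem:surgery}, the set $W(K_2)$ is of
type~$k$.

The $V_i$ are disjoint compact polyhedral hypersurfaces with boundary
in~$\R^4$. We co-orient them by the direction which leaves~$S_i$. Take
$o=(0,0,-\frac12,0)$ as base point. Along a loop in $\R^4\setminus K_2$ in
general position we write $a_i$ for each positive and $a_i^{-1}$ for each
negative crossing of~$V_i$. As is familiar from the theory of boundary links
(see~\cite{Gutierrez}), this defines a homomorphism $\phi$ from
$\pi_1(\R^4\setminus K_2)$ to the free group $\mathcal F$ on $a_1,\ldots,a_k$.
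Indeed, $\phi$ is induced by the map to a wedge of $k$ circles which sends the
fibers of a bicollar of $V_i\setminus\partial V_i$ around the $i$th circle and
everything else to the base point.

We shall evaluate $\phi$ on loops in the plane $\Pi=\{x_1=x_2=0\}$, with
coordinates $(x_3,x_4)$. The set $V_i\cap\Pi$ consists of horizontal segments
in the lines $x_4=\pm c_i$ and of the vertical traces of the walls. The part
$|x_4|<1$ of a trace is missing if the wall has a window. The set $K_2\cap\Pi$
consists of the points $(0,\pm c_i)$ and $(g+1,\pm c_i)$, and of the points
$(c,\pm1)$ where $c$ is the level of a window.

\begin{lem}\label{lem:free}
The homomorphism $\pi_1(W(K_2))\to\mathcal F$ induced by $\phi$ is an
isomorphism.
\end{lem}

\Pf Go from $o$ along the line $x_3=-\frac12$ in $\Pi$ to the height~$c_i$,
approach the point $(0,c_i)$ horizontally, go around it at distance $2\theta$
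in the maximum norm, and return the same way. This loop lies in $W(K_2)$. It
crosses $V_i$ once and does not meet the other hypersurfaces. Hence the
homomorphism is onto.

Since $W(K_2)$ is of type~$k$, there is also a surjection
$\mathcal F\to\pi_1(W(K_2))$. The composition of the two maps is a surjective
endomorphism of~$\mathcal F$. It is injective because finitely generated free
groups are Hopfian (\cite[Chapter~I]{LS}). So both maps are isomorphisms. \EPf

\bigskip
\textsc{The relators}
\bigskip

Let $r=w_jw_{j+1}\cdots w_{j'}$ be one of the relators. Let $s_1<\cdots<s_q$ be
the levels of the windows in the groups $j,\ldots,j'$, so that
$q=(2k-1)(j'-j+1)\geq2$. Put $Q=[-\frac12,\frac12]^2$ and
\[ P_r=\{(x_1,x_2)\in Q,\ \ s_1\leq x_3\leq s_q,\ \ x_4=1\}. \]
Near $P_r$ the polyhedron $K_2$ consists of the $q$ planes
$\{x_3=s_l,\ x_4=1\}$, since an intact wall contributes to $K_2$ only at
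$x_1=\pm3$. The boxes $P_r$ are pairwise disjoint. Let $K_3$ be the result of
surgery along all of them.

\begin{prop}\label{prop:domain}
The set $W(K_3)$ is of type $k$ and its fundamental group is~$\Gamma$.
\end{prop}

\Pf The first assertion follows from Lemma~\ref{lem:surgery}. For the second,
we compare $W(K_2)$ and $W(K_3)$ with their common subset
\[ W^\circ=W\Bigl(K_2\cup\bigcup_rP_r\Bigr). \]
Write $P_r^\theta=Q^+\times R_r$, where
$R_r=[s_1-\theta,s_q+\theta]\times[1-\theta,1+\theta]\subset\Pi$.

The set $W(K_2)$ is the union of $W^\circ$ and of the gaps
\[ Q^+\times[s_l+\theta,s_{l+1}-\theta]\times[1-\theta,1+\theta] \]
between consecutive sheets. Each gap is the product of a $3$-ball with an
interval in~$x_3$, and it is attached to $W^\circ$ along the product of the
boundary $2$-sphere with that interval. Hence $W^\circ$ is connected and
$\pi_1(W^\circ)\cong\pi_1(W(K_2))$. By Lemma~\ref{lem:free}, $\phi$ identifies
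this group with~$\mathcal F$.

The set $W(K_3)$ is the union of $W^\circ$ and of the $2$-handles
$Q^-\times R_r$, which are attached along $Q^-\times\partial R_r$. So its
fundamental group is the quotient of $\mathcal F$ by the conjugacy classes
$\phi(\partial R_r)$. In $\Pi\setminus K_2$ the loop $\partial R_r$ is freely
homotopic to the boundary of the rectangle
\[ [j-\tfrac12,j'+\tfrac12]\times[0,2], \]
as this rectangle contains $R_r$ and no further points of~$K_2$. Its vertical
sides meet none of the~$V_i$. Its upper side crosses all walls of the groups
$j,\ldots,j'$, and so spells a trivial word by~(\ref{eqn:word}). Its lower side
passes through the windows and crosses only the intact walls, and so spells
$w_j\cdots w_{j'}=r$. Thus $\phi(\partial R_r)$ is the conjugacy class
of~$r^{\pm1}$, and $\pi_1(W(K_3))\cong\Gamma$. \EPf

We can now put the pieces together.

\begin{thm}\label{thm:main}
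Let $\Gamma$ be a finitely presented group and let $n\geq4$. Then there is a
closed connected embedded $C^\infty$-hypersurface $M\subset\R^{n+1}$ with
$\pi_1(M)\cong\Gamma$ which has minimal total absolute curvature. For any
field~$F$, it is $F$-tight if and only if $\dim H_1(\Gamma;F)=\rk\Gamma$.
\end{thm}

\Pf Put $k=\rk\Gamma$. If $k=0$, let $W$ be a cube in~$\R^4$. Otherwise choose
a finite presentation on $k$ generators, which exists because a finitely
presented group has a finite presentation on every finite generating set, and
let $W=W(K_3)$. In both cases $W\times[-1,1]^{n-3}\subset\R^{n+1}$ is of type
$k$ and has fundamental group~$\Gamma$. Its smoothing $\Omega$, given by
Proposition~\ref{prop:smoothing}, satisfies the hypotheses of
Proposition~\ref{prop:criterion}. We take $M=\partial\Omega$. \EPf

\begin{cor}
For a group $\Gamma$ and a field $F$ the following are equivalent:
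\begin{enumerate}
\item $\Gamma$ is the fundamental group of a closed connected manifold with a
smooth $F$-tight immersion into some Euclidean space;
\item $\Gamma$ is finitely presented and $\dim H_1(\Gamma;F)=\rk\Gamma$;
\item for every $n\geq4$, $\Gamma$ is the fundamental group of a smooth
embedded $F$-tight hypersurface of~$\R^{n+1}$.
\end{enumerate}
\end{cor}

\Pf On an $F$-tight submanifold almost every height function has one critical
point of index $0$ and $\dim H_1(\Gamma;F)$ critical points of index~$1$. Hence
$\rk\Gamma\leq\dim H_1(\Gamma;F)$, and the opposite inequality always holds. So
the first statement implies the second. The second implies the third by
Theorem~\ref{thm:main}, and the third trivially implies the first. \EPf

\begin{cor}
Every finitely presented group embeds in the fundamental group of a smooth
hypersurface of $\R^5$ which is tight over all fields. In particular, the
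fundamental group of such a hypersurface can have unsolvable word problem.
\end{cor}

\Pf Let the given group be generated by nontrivial elements $g_1,\ldots,g_k$.
Put $H_i=\langle u_i,v_i\mid[u_i,v_i]^{m_i}\rangle$ if $g_i$ has finite
order~$m_i$, and let $H_i$ be free on $u_i,v_i$ otherwise. The commutator
$[u_i,v_i]\in H_i$ has the same order as~$g_i$, as one sees by mapping $H_i$ to
a Heisenberg group. Amalgamate the given group successively with
$H_1,\ldots,H_k$ along $g_i=[u_i,v_i]$. The resulting finitely presented group
contains the given one, is generated by the $2k$ elements $u_i,v_i$, and maps
onto~$\Z^{2k}$. So it satisfies~(\ref{eqn:rank}) for every field, and
Theorem~\ref{thm:main} applies. The last assertion follows from the existence
of finitely presented groups with unsolvable word problem
(\cite[Chapter~IV]{LS}). \EPf

\bigskip
\noindent\textbf{Questions } 1.~Our hypersurfaces contain open pieces of
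hyperplanes. Does Theorem~\ref{thm:main} hold for real analytic hypersurfaces?

\noindent 2.~The second Betti number of our examples grows with the length of
the presentation. Can it be bounded in terms of the numbers of generators and
relators alone?

\noindent 3.~Which closed three-manifolds have an immersion with minimal total
absolute curvature?

\appendix

\section*{Appendix: The four-dimensional examples up to stable diffeomorphism}
\setcounter{section}{1}
\setcounter{thm}{0}

We deduce here that a large class of four-manifolds, which contains the
boundaries of regular neighborhoods of all finite connected $2$-complexes
in~$\R^5$, can be embedded with minimal total absolute curvature after
stabilization. We use the following theorem of Kreck (\cite{Kreck}). Let $N$
and $N'$ be closed connected smooth spin four-manifolds whose fundamental
groups are identified with~$\Gamma$. If they represent the same element of the
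spin bordism group $\Omega_4^{\rm Spin}(B\Gamma)$, then
$N\#\,r(S^2\times S^2)$ is diffeomorphic to $N'\#\,r'(S^2\times S^2)$ for some
$r,r'\geq0$.

\begin{thm}
Let $N$ be a closed connected smooth spin four-manifold with fundamental
group~$\Gamma$ which represents zero in $\Omega_4^{\rm Spin}(B\Gamma)$. Then
for all sufficiently large $r$ the manifold $N\#\,r(S^2\times S^2)$ has a smooth
embedding into $\R^5$ with minimal total absolute curvature.
\end{thm}

\Pf Let $W$, $\Omega$ and $M$ be as in the proof of Theorem~\ref{thm:main} for
$n=4$. The domain $\Omega$ is parallelizable and $\pi_1(M)\to\pi_1(\Omega)$ is
an isomorphism, so $M$ represents zero in $\Omega_4^{\rm Spin}(B\Gamma)$. By
Kreck's theorem it is enough to treat $M\#\,l(S^2\times S^2)$ for all $l\geq0$.

Remove from $W$ the interiors of $l$ further disjoint thin bars parallel to the
$x_3$-axis. We take small cubes as their cross sections and place them away
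from everything that has been removed before. As at the end of the proof of
Lemma~\ref{lem:tori}, the new vertices have index~$2$. The fundamental group
does not change, because the axes of the bars have codimension three. We thus
get another set of type $k$ with fundamental group~$\Gamma$, and from it a
hypersurface $M_l=\partial\Omega_l\subset\R^5$ with minimal total absolute
curvature.

The smoothing is local. Hence $\Omega_l$ is obtained from $\Omega$ by removing
tubular neighborhoods of $l$ disjoint properly embedded flat $2$-discs and
rounding the corners. So $M_l$ arises from $M$ by surgery on $l$ circles. These
bound in~$\Omega$ and are therefore null-homotopic in~$M$. Surgery on a
null-homotopic circle in a four-manifold gives the connected sum with an
$S^2$-bundle over~$S^2$. The twisted bundle is excluded because $M_l$, as a
hypersurface of~$\R^5$, is spin. Thus $M_l$ is diffeomorphic to
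$M\#\,l(S^2\times S^2)$. \EPf

\end{document}
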